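\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\def\bfk{{\mathbf{k}}}
\def\bfm{{\mathbf{m}}}
\def\one{{\mathbf{1}}}
\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Freeness of equivariant Coxeter multiarrangements\\
by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abe, Terao and Wakamiko proved that a Coxeter multiarrangement is free
if its integer-valued multiplicity is constant on the orbits of the
Coxeter group $W$. We give a short, elementary and case-free proof.
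The derivation module has an analogue for each irreducible
representation of $W$. For an even multiplicity, the lowest-degree
elements of these modules satisfy linear differential equations.
These equations give dimension inequalities whose sum over all
representations is an equality, and freeness follows. Neither a
primitive derivation nor the representation theory of Cherednik
algebras is needed. The known explicit bases and the freeness of the
$W$-invariant part are then recovered as consequences.
\end{abstract}

\section{Introduction}

Let $W$ be a finite reflection group of a Euclidean space $(V,I)$ of
dimension $\ell$, and let $\A$ be the set of all its reflecting
hyperplanes. For $H\in\A$, write $s_H$ for the reflection in $H$ and
$\alpha_H\in V^*$ for a defining form. Let $S$ be the ring of real
polynomial functions on $V$, $F$ its field of fractions, and $S_H$ the
localization of $S$ at the prime ideal $(\alpha_H)$. Put
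$Q=\prod_{H\in\A}\alpha_H$ and $R=S^W$. We identify the derivation
$f\partial_\xi$ with $f\otimes\xi\in F\otimes V$. If $f$ is
homogeneous, its degree is $\deg f$.

Given a multiplicity $\bfm:\A\to\Z$, the $S$-module $D(\A,\bfm)$
consists of those $\theta\in S[Q^{-1}]\otimes V$ which satisfy
\[
\theta(\alpha_H)\in\alpha_H^{\bfm(H)}S_H,
\qquad
\theta(\beta)\in S_H\quad(\beta\in V^*,\ \beta\perp\alpha_H)
\]
for every $H\in\A$. If $\omega$ is the $1$-form corresponding to
$\theta$ under $I$, the second condition says that
$\omega\wedge d\alpha_H$ has no pole along $H$. So this is the module
studied in \cite{A08,AT10,ATW}. For $\bfm\ge0$ it is the module of
Saito and Ziegler \cite{S80,Z89}. We call $\bfm$ {\bf equivariant} if
it is constant on $W$-orbits. Our aim is a simple proof of the
following result.

\begin{theorem}[{\cite[Theorem 1.1]{ATW}}]
\label{main}
If $\A$ is an irreducible Coxeter arrangement and $\bfm:\A\to\Z$ is
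equivariant, then $D(\A,\bfm)$ is a free $S$-module with a homogeneous
basis.
\end{theorem}

Constant multiplicities were treated in \cite{ST98,T02,Y02,AY09,AT10}.
The proof in \cite{ATW} quotes that case and uses the classification
to reduce the rest to the types $B_\ell$ and $F_4$. There it inverts
the covariant derivatives along two primitive derivations
\cite{AT10,AT11}, and it applies Wakamiko's universal derivations
\cite{W10} and a primitive decomposition. For the monomial groups,
Feigin, Wang and Yoshinaga \cite{FWY} later expressed bases by
integrals.

The work closest to ours is that of Abe, Enomoto, Feigin and Yoshinaga
\cite{AEFY}. They gave a case-free proof for the multiplicities $2\bfk$
and $2\bfk+1$ with $\bfk\ge0$ equivariant, and for their analogues for
complex reflection groups. Their proof rests on the freeness theorems
of Berest and Chalykh \cite{BC} for quasi-invariants. These in turn
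depend on the category $\mathcal O$ of the rational Cherednik algebra
and on the monodromy of the Knizhnik--Zamolodchikov (KZ) connection.

Following \cite{BC}, we allow values in any $W$-module $X$, by which we
mean a finite-dimensional real representation. Let $X_H^{\pm}$ be the
$(\pm1)$-eigenspaces of $s_H$ on $X$, and define
\begin{align*}
L_H(X,m)&:=(S_H\otimes X_H^+)\oplus(\alpha_H^mS_H\otimes X_H^-)
\qquad(m\in\Z),\\
D(X,\bfm)&:=(S[Q^{-1}]\otimes X)\cap\bigcap_{H\in\A}L_H(X,\bfm(H)).
\end{align*}
Then $D(V,\bfm)=D(\A,\bfm)$. The group $W$ acts diagonally on
$F\otimes X$. For $\B\subseteq\A$, let $\one_\B$ be the characteristic
function of $\B$, and let $W_\B$ be the group generated by the $s_H$
with $H\in\B$. Theorem \ref{main} is contained in the next statement,
in which $W$ may be reducible.

\begin{theorem}
\label{general}
Let $\bfm:\A\to\Z$ be equivariant, and let $\B$ be the set of
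hyperplanes at which $\bfm$ is odd. For every $W$-module $X$, the
$S$-module $D(X,\bfm)$ has a basis of homogeneous $W_\B$-invariant
elements.
\end{theorem}

The generality is what makes the proof short, because we obtain
equalities by summing inequalities over all irreducible $X$.
For $\bfk\ge0$, the modules $D(X,2\bfk)$, their stability under the
operators of Dunkl \cite{D89}, and their freeness are due to Berest and
Chalykh. By their results, the permutation in Proposition \ref{count}
is then one of the KZ twists that Opdam \cite{O98} defined by
monodromy. What we believe to be new is the counting argument that
constructs this permutation and proves freeness. It uses neither the
commutativity of the Dunkl operators nor the integrability of the KZ
connection. Beyond basic algebra, the proof of Theorem \ref{general}
quotes only Chevalley's theorem and Molien's formula, and it needs
these only when $\bfm$ takes an odd value.

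Two further results of \cite{ATW} follow from Theorem \ref{general}.
For $X=V$, the first is \cite[Theorem 1.5]{ATW}.

\begin{theorem}
\label{invariant}
The $R$-module $D(X,\bfm)^W$ is free for every $W$-module $X$ and every
$\bfm:\A\to\Z$, equivariant or not.
\end{theorem}

The second describes explicit bases. In linear coordinates
$x_1,\dots,x_\ell$, put $\partial_i=\partial/\partial x_i$ and
\[
E:=\sum_i x_i\partial_i,\qquad
\nabla_\delta\Bigl(\sum_i f_i\partial_i\Bigr):=\sum_i\delta(f_i)\partial_i,
\qquad
c(\bfk):=\frac2\ell\sum_{H\in\A}\bfk(H).
\]

\begin{theorem}
\label{explicit}
Let $\A$ be irreducible, and let $\B_1,\dots,\B_r\subseteq\A$ be
$W$-stable. Assume that each $D(\A,-\one_{\B_j})^W$ contains a nonzero
homogeneous element $\delta_j$ of degree $1-c(\one_{\B_j})$. Then the
following hold for all $\bfk\in\sum_j\Z\one_{\B_j}$.
\begin{itemize}
\item[(1)]
The part of $D(\A,2\bfk)^W$ of degree $c(\bfk)+1$ is a line
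$\R\zeta_\bfk$. One may take $\zeta_0=E$, and
$\nabla_{\delta_j}\zeta_\bfk\in\R^\times\zeta_{\bfk-\one_{\B_j}}$.
\item[(2)]
Let $\B\subseteq\A$ be $W$-stable, and let $P_1,\dots,P_\ell$ be basic
invariants of $W_\B$ (linear coordinates if $\B=\emptyset$). Then
\[
\nabla_{\partial/\partial P_1}\zeta_\bfk,\ \dots,\
\nabla_{\partial/\partial P_\ell}\zeta_\bfk
\]
is a basis of $D(\A,2\bfk-\one_\B)$, with degrees
$c(\bfk)+1-\deg P_i$.
\end{itemize}
\end{theorem}

This includes \cite[Theorem 1.3]{ATW}, as we explain at the end of the
article. The primitive decomposition \cite[Theorem 1.4]{ATW} is neither
used nor reproved here.

Section 2 contains the dimension count. In Section 3 we deduce
Theorems \ref{main} and \ref{general} from it. Section 4, on which
those proofs do not depend, treats Theorems \ref{invariant} and
\ref{explicit}.

\section{Elements of lowest degree}

For a $W$-module $X$ and a multiplicity $\bfm$, put
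\[
|\bfm|_X:=\sum_{H\in\A}\bfm(H)\dim X_H^-.
\]
For large $N$ we have
$Q^NS\otimes X\subseteq D(X,\bfm)\subseteq Q^{-N}S\otimes X$, and the
conditions defining $D(X,\bfm)$ are homogeneous. So $D(X,\bfm)$ is
graded, its graded pieces are finite-dimensional, and it has a lowest
nonzero piece if $X\ne0$. Since $wL_H(X,m)=L_{wH}(X,m)$, it is
$W$-stable when $\bfm$ is equivariant. As $s_H$ fixes $H$ pointwise,
\begin{equation}
\label{divide}
f-s_Hf\in\alpha_HS_H\qquad(f\in S_H).
\end{equation}

Throughout this section $\bfk:\A\to\Z$ is a fixed equivariant
multiplicity. The following lemma and its proof come from
\cite[Section 3]{BC}, where $\bfk\ge0$. The sign of $\bfk$ plays no
role.

\begin{lemma}
\label{dunkl}
For each $\xi\in V$, the module $D(X,2\bfk)$ is stable under the Dunkl
operator
\[
T_\xi\theta:=\partial_\xi\theta-
\sum_{H\in\A}\bfk(H)\frac{\alpha_H(\xi)}{\alpha_H}(\theta-s_H\theta),
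\]
where $\partial_\xi$ acts on the first factor of $F\otimes X$.
\end{lemma}

\noindent{\bf Proof.}
Let $\theta\in D(X,2\bfk)$. Clearly
$T_\xi\theta\in S[Q^{-1}]\otimes X$. Fix $H$ and write
$\alpha=\alpha_H$, $s=s_H$, $k=\bfk(H)$ and $L=L_H(X,2k)$. The summand
indexed by $H'\ne H$ lies in $L$, because
$\theta-s_{H'}\theta\in D(X,2\bfk)$ and $\alpha_{H'}$ is a unit of
$S_H$. It remains to show that
$T=\partial_\xi-k\alpha(\xi)\alpha^{-1}(1-s)$ preserves $L$. For
$f\in S_H$ and $v^\pm\in X_H^\pm$ we have
\begin{align*}
T(f\otimes v^+)
&=\Bigl(\partial_\xi f-k\alpha(\xi)\frac{f-sf}{\alpha}\Bigr)\otimes v^+,\\
T(\alpha^{2k}f\otimes v^-)
&=\alpha^{2k}\Bigl(\partial_\xi f+k\alpha(\xi)\frac{f-sf}{\alpha}\Bigr)
\otimes v^-.
\end{align*}
Both lie in $L$ by (\ref{divide}).
\eop

Let $\Irr$ be a set of representatives of the finitely many isomorphism
classes of irreducible $W$-modules. For $X\in\Irr$, let $d_X$ be the
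lowest degree occurring in $D(X,2\bfk)$. The piece of this degree has
an irreducible submodule. So we can choose $X'\in\Irr$ and an injective
$W$-map
\[
\phi_X:X'\longrightarrow D(X,2\bfk)_{d_X}.
\]
We also write $\phi_X$ for the $F$-linear extension
$F\otimes X'\to F\otimes X$, which is again a $W$-map.

\begin{prop}
\label{count}
\begin{itemize}
\item[(1)]
The map $X\mapsto X'$ is a permutation of $\Irr$, and every
$\phi_X:F\otimes X'\to F\otimes X$ is bijective.
\item[(2)]
$d_X\dim X'=|2\bfk|_{X'}$.
\end{itemize}
\end{prop}

\noindent{\bf Proof.}
The operator $T_\xi$ lowers degrees by one, so by Lemma \ref{dunkl} it
kills $\phi_X(X')$. This means that
\begin{equation}
\label{kz}
\partial_\xi\bigl(\phi_X(u)\bigr)=
\sum_{H\in\A}\bfk(H)\frac{\alpha_H(\xi)}{\alpha_H}\,\phi_X(u-s_Hu)
\qquad(u\in X',\ \xi\in V).
\end{equation}
Euler's identity turns (\ref{kz}) into
$d_Xu=\sum_H\bfk(H)(u-s_Hu)$. Taking traces on $X'$ gives (2).

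To prove (1), fix $U\in\Irr$ and a point $p\in V$ with $Q(p)\ne0$. Let
$Y$ be the direct sum of all $X\in\Irr$ with $X'=U$; at this stage $Y$
might be zero. The corresponding maps $\phi_X$ are the components of a
$W$-map $\phi:U\to S[Q^{-1}]\otimes Y$. We claim that the evaluation
\[
\phi_p:U\longrightarrow Y,\qquad u\longmapsto\phi(u)(p),
\]
is surjective.

Suppose that $\lambda\in Y^*$ vanishes on $\phi_p(U)$. The functions
$(1\otimes\lambda)\phi(u)$, $u\in U$, generate an ideal of $S[Q^{-1}]$
all of whose elements vanish at $p$. By (\ref{kz}), this ideal is
stable under every $\partial_\xi$. Its elements therefore have zero
Taylor series at $p$, and the ideal is zero. Thus $\lambda$ belongs to
\[
K:=\{\mu\in Y^*\mid(1\otimes\mu)\circ\phi=0\}.
\]
Since $\phi$ is a $W$-map, $K$ is a $W$-submodule of $Y^*$. The summands
$X^*$ of $Y^*$ are irreducible and pairwise non-isomorphic, so $K$ is
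the sum of some of them. It contains none of them, because no $\phi_X$
is zero. Hence $\lambda=0$, which proves the claim.

It follows that
\begin{equation}
\label{ineq}
\dim U\ \ge\sum_{X\in\Irr,\ X'=U}\dim X\qquad(U\in\Irr).
\end{equation}
When we sum over $U$, both sides become $\sum_{X\in\Irr}\dim X$. So
(\ref{ineq}) is an equality for every $U$, and in particular the sum on
its right is never empty. The map $X\mapsto X'$ from the finite set
$\Irr$ to itself is thus surjective, hence bijective. Consequently $Y$
is a single $X$, and $\phi_p:X'\to X$ is a surjection between spaces of
equal dimension. The matrix of $\phi_X$ is therefore square, and its
determinant is nonzero at $p$.
\eop

\section{Proofs of Theorems \ref{main} and \ref{general}}

We need three standard lemmas, whose short proofs we include. The first
is Saito's criterion \cite{S80,Z89,A08} with $X$ in place of $V$.

\begin{lemma}
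\label{saito}
Let $n=\dim X$, and let $\theta_1,\dots,\theta_n\in D(X,\bfm)$ be
homogeneous and linearly independent over $F$. Then
$\sum_i\deg\theta_i\ge|\bfm|_X$. If equality holds, they form an
$S$-basis of $D(X,\bfm)$, and their determinant is a nonzero constant
multiple of $\Delta:=\prod_H\alpha_H^{\bfm(H)\dim X_H^-}$.
\end{lemma}

\noindent{\bf Proof.}
The determinant of any $n$ elements of $D(X,\bfm)$ lies in $S[Q^{-1}]$.
Computing it in an eigenbasis of $s_H$ shows that it also lies in
$\Delta S_H$, for each $H$. Hence it lies in $\Delta S$. Since
$\deg\Delta=|\bfm|_X$, this gives the inequality, and equality forces
$\det(\theta_1,\dots,\theta_n)\in\R^\times\Delta$. In that case
Cramer's rule expresses every element of $D(X,\bfm)$ in terms of the
$\theta_i$ with coefficients in $S$.
\eop

\begin{lemma}
\label{parity}
\begin{itemize}
\item[(1)]
If $0\ne f\in F$ has order $a$ along $H$ and $s_Hf=\pm f$, then the sign
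is $(-1)^a$.
\item[(2)]
For $k\in\Z$, every $s_H$-invariant element of $L_H(X,2k)$ lies in
$L_H(X,2k+1)$.
\item[(3)]
If $\B\subseteq\A$ is $W$-stable, the reflections in $W_\B$ are exactly
the $s_H$ with $H\in\B$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
For (1), apply (\ref{divide}) to the unit $\alpha_H^{-a}f$ of $S_H$.
In (2), the coefficients along $X_H^-$ change sign under $s_H$, so the
nonzero ones have odd order. For (3), put
$q=\prod_{H\notin\B}\alpha_H$. Every reflection of $W$ permutes the
factors up to scalars, so it sends $q$ to $\pm q$. By (1), $s_H$ fixes
$q$ if and only if $H\in\B$. Thus $W_\B$ fixes $q$ and contains no other
reflection.
\eop

The next lemma is classical; see for instance \cite[Section 2]{O98}.
It is trivial when $\B=\emptyset$.

\begin{lemma}
\label{molien}
Let $\B\subseteq\A$ be $W$-stable, and let $U$ be a $W$-module of
dimension $n$. There are homogeneous
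$\eta_1,\dots,\eta_n\in(S\otimes U)^{W_\B}$, linearly independent over
$F$, with $\sum_i\deg\eta_i=|\one_\B|_U$.
\end{lemma}

\noindent{\bf Proof.}
Put $G=W_\B$. Since $G$ is generated by reflections, $S$ is a free
$S^G$-module of finite rank by Chevalley's theorem \cite{C55}. So the
graded direct summand $(S\otimes U)^G$ of $S\otimes U$ has a homogeneous
$S^G$-basis $\eta_1,\dots,\eta_r$. Molien's formula for the Poincar\'e
series of $(S\otimes U)^G$ and of $S^G$ gives
\[
\sum_{i=1}^r t^{\deg\eta_i}
=\frac{\sum_{g\in G}\tr_U(g)/\det_V(1-tg)}{\sum_{g\in G}1/\det_V(1-tg)}.
\]
Put $\varepsilon=1-t$, and multiply numerator and denominator by
$\varepsilon^\ell$. Modulo $\varepsilon^2$ only the identity and the
reflections contribute. By Lemma \ref{parity} (3),
\[
r-\varepsilon\sum_i\deg\eta_i
\equiv
\frac{n+\frac\varepsilon2\sum_{H\in\B}(n-2\dim U_H^-)}
{1+\frac\varepsilon2|\B|}
\equiv n-\varepsilon\,|\one_\B|_U
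\pmod{\varepsilon^2}.
\]
Hence $r=n$, and the degrees have the stated sum. Finally, choose
$p\in V$ with trivial stabilizer in $G$, and $f\in S$ equal to $1$ at
$p$ and to $0$ on the rest of the orbit $Gp$. For any $u\in U$, the
invariant $\sum_{g\in G}g(f\otimes u)$ has the value $u$ at $p$. So
$\eta_1(p),\dots,\eta_n(p)$ span $U$, which proves independence.
\eop

\noindent{\bf Proof of Theorems \ref{main} and \ref{general}.}
Write $\bfm=2\bfk+\one_\B$. Then $\bfk$ is equivariant and $\B$ is
$W$-stable. Since $D(X,\bfm)$ is additive in $X$, it suffices to treat
the modules $X\in\Irr$. We treat them all together.

Take $X'$ and $\phi_X$ as in Proposition \ref{count}, so that
$n:=\dim X=\dim X'$. Choose $\eta_1,\dots,\eta_n$ by Lemma \ref{molien}
for $U=X'$, and put
\[
\theta_i:=\phi_X(\eta_i)\in D(X,2\bfk)\qquad(1\le i\le n).
\]
These elements are homogeneous, $W_\B$-invariant and linearly
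independent over $F$. They lie in $D(X,\bfm)$ by Lemma
\ref{parity} (2). By Proposition \ref{count} (2),
\[
\sum_i\deg\theta_i=nd_X+\sum_i\deg\eta_i
=|2\bfk|_{X'}+|\one_\B|_{X'}=|\bfm|_{X'}.
\]
Lemma \ref{saito} now gives $|\bfm|_{X'}\ge|\bfm|_X$ for every
$X\in\Irr$. As $X\mapsto X'$ is a permutation, the two sides have the
same sum over $\Irr$. Hence $|\bfm|_{X'}=|\bfm|_X$ for every $X$, and
Lemma \ref{saito} shows that $\theta_1,\dots,\theta_n$ is a basis of
$D(X,\bfm)$. This proves Theorem \ref{general}. Theorem \ref{main} is
the case $X=V$.
\eop

The case $\bfm=2\bfk$, $X=V$ of the proof also gives the following.

\begin{cor}
\label{even}
If $\A$ is irreducible and $\bfk$ is equivariant, then
$d_V=c(\bfk)$, and $\phi_V:S\otimes V'\to D(\A,2\bfk)$ is an
isomorphism. In particular, every exponent of $(\A,2\bfk)$ equals
$c(\bfk)$.
\end{cor}

The module $V'$ need not be isomorphic to $V$. An example of type $G_2$
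with $\bfk=(2,1)$ is computed in \cite[Section 3]{AEFY}. The proof above
never has to identify $V'$.

\section{Proofs of Theorems \ref{invariant} and \ref{explicit}}

\noindent{\bf Proof of Theorem \ref{invariant}.}
The multiplicity $\overline{\bfm}(H):=\max_{w\in W}\bfm(wH)$ is
equivariant, and $D(X,\bfm)^W=D(X,\overline{\bfm})^W$ because
$wL_H(X,m)=L_{wH}(X,m)$. By Theorem \ref{general} and Chevalley's
theorem, $D(X,\overline{\bfm})$ is a graded free $R$-module of finite
rank. Its invariant part is a graded direct summand, so it is free.
\eop

For equivariant $\bfk\ge0$, the map $f\mapsto\sum_w wf\otimes w$
identifies the ring of quasi-invariants
\[
\{f\in S\mid f-s_Hf\in\alpha_H^{2\bfk(H)}S\ \text{ for all }H\in\A\}
\]
with $D(\R W,2\bfk)^W$. So Theorem \ref{invariant} also recovers the
theorem of Etingof and Ginzburg \cite{EG} that this ring is free over
$R$.

In the next proof, Steps 1 and 2 follow the method of universal
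derivations \cite{Y02,AY09,W10}. The inverse Jacobian matrix in Step 3
goes back to \cite{T02}.

\medskip

\noindent{\bf Proof of Theorem \ref{explicit}.}
For equivariant $\bfk$, let $Z(\bfk)$ be the set of nonzero homogeneous
elements of $D(\A,2\bfk)^W$ of degree $c(\bfk)+1$. In Steps 1--3 we
suppose that $\zeta=\sum_i f_i\partial_i\in Z(\bfk)$ is given. When we
work along a hyperplane $H$, we put $k=\bfk(H)$ and use orthonormal
coordinates with $H=\{x_1=0\}$.

\smallskip

{\it Step 1. If $\delta\in D(\A,-\one_\B)$, then
$\nabla_\delta\zeta\in D(\A,2\bfk-\one_\B)$.}
Fix $H$ and put $e=\one_\B(H)$. By Lemma \ref{parity} we have
$f_1\in x_1^{2k+1}S_H$. For $i\ge2$, the function $f_i\in S_H$ is even
in $x_1$, so $\partial_1f_i\in x_1S_H$. Now $\delta$ is an $S_H$-linear
combination of $x_1^{-e}\partial_1,\partial_2,\dots,\partial_\ell$.
Hence $\delta(f_1)\in x_1^{2k-e}S_H$, and $\delta(f_i)\in S_H$ for
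$i\ge2$.

\smallskip

{\it Step 2. The map $\delta\mapsto\nabla_\delta\zeta$ is injective on
$F\otimes V$, and $Z(\bfk)=\R^\times\zeta$.}
By Step 1 with $\B=\emptyset$ and Corollary \ref{even},
$\xi\mapsto\partial_\xi\zeta$ is a $W$-map from $V$ to $\phi_V(V')$. It
is nonzero, since no nonzero constant derivation is $W$-invariant. Both
modules are irreducible, so it is bijective. Therefore
$\delta\mapsto\nabla_\delta\zeta$ is a $W$-isomorphism
$S\otimes V\to D(\A,2\bfk)$ of degree $c(\bfk)$, and it remains
injective over $F$. An endomorphism of $V$ commuting with $W$ preserves
the line $V_H^-$, so it has a real eigenvalue and is a scalar. Thus the
invariants of degree one in $S\otimes V$ are the multiples of $E$, and
$Z(\bfk)=\R^\times\zeta$.

\smallskip

{\it Step 3. The set $Z(-\bfk)$ is not empty.}
By Step 2 there is a unique $\zeta^*\in F\otimes V$ such that
\[
I(\zeta^*,\nabla_\delta\zeta)=I(E,\delta)\qquad(\delta\in F\otimes V).
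\]
It is nonzero, $W$-invariant and homogeneous of degree $1-c(\bfk)$. In
any orthonormal coordinates, its column of coefficients is
$(J^T)^{-1}(x_1,\dots,x_\ell)^T$, where $J=(\partial_jf_i)_{i,j}$.
Lemma \ref{saito} gives
$\det J\in\R^\times\prod_H\alpha_H^{2\bfk(H)}$, so
$\zeta^*\in S[Q^{-1}]\otimes V$. Along $H$ it also gives
$J=\diag(x_1^{2k},1,\dots,1)J_0$ with $J_0\in GL_\ell(S_H)$. Then
\[
(J^T)^{-1}=\diag(x_1^{-2k},1,\dots,1)(J_0^T)^{-1},
\]
and so $\zeta^*\in L_H(V,-2k)$. Hence $\zeta^*\in Z(-\bfk)$.

\smallskip

We now prove (1). By Steps 1 and 2, $\nabla_{\delta_j}$ maps $Z(\bfk)$
into $Z(\bfk-\one_{\B_j})$. So the set of $\bfk$ with
$Z(\bfk)\ne\emptyset$ is stable under subtraction of each
$\one_{\B_j}$. It is stable under negation by Step 3, and it contains
$0$ because $E\in Z(0)$. It therefore contains $\sum_j\Z\one_{\B_j}$.
Together with Step 2, this gives (1).

For (2), recall that the Jacobian of a system of basic invariants is a
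nonzero constant times the product of the forms defining the reflecting
hyperplanes \cite[Section 3.13]{H90}. For $W_\B$ this product is
$\prod_{H\in\B}\alpha_H$, by Lemma \ref{parity} (3). Hence
$\sum_i(\deg P_i-1)=|\B|$, and the only poles of the $W_\B$-invariant
derivations $\partial/\partial P_i$ are simple poles along hyperplanes
$H\in\B$. By Lemma \ref{parity} (1), their coefficients along $V_H^+$
have no pole on $H$. So $\partial/\partial P_i\in D(\A,-\one_\B)$.
By Steps 1 and 2, the derivations
$\nabla_{\partial/\partial P_i}\zeta_\bfk$ are $F$-linearly independent
elements of $D(\A,2\bfk-\one_\B)$. Their degrees $c(\bfk)+1-\deg P_i$
add up to
\[
\ell c(\bfk)-|\B|=|2\bfk-\one_\B|_V,
\]
and Lemma \ref{saito} applies.
\eop

We finish by comparing Theorem \ref{explicit} with \cite{ATW}. The
primitive derivation $D$ of $W$ is the partial derivative with respect
to the basic invariant of highest degree $h=2|\A|/\ell$. It lies in
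$D(\A,-\one_\A)^W$ and has degree $1-h$. So the pair $(\A,D)$ always
satisfies the hypothesis on $(\B_j,\delta_j)$, and we obtain bases for
all constant multiplicities.

Suppose next that $\A$ has two orbits $\A_1,\A_2$, with Coxeter numbers
$h_i=2|\A_i|/\ell$. The hypothesis of \cite[Theorem 1.3]{ATW} is that
$\A_1$ has a $W$-invariant primitive derivation $D_1$. It lies in
$D(\A,-\one_{\A_1})$ and has degree $1-h_1$, so we may add the pair
$(\A_1,D_1)$. Theorem \ref{explicit} then applies to every equivariant
$\bfk=(p,q)$, with $c(\bfk)=ph_1+qh_2$. By (1), $\zeta_\bfk$ is a
nonzero constant multiple of the derivation
$E^{(p,q)}=\nabla_D^{-q}\nabla_{D_1}^{q-p}E$ of \cite{ATW}. The choices
$\B=\A,\A_1,\A_2,\emptyset$ in (2) give the four bases of
\cite[Theorem 1.3]{ATW}, together with their degrees.

\begin{thebibliography}{99}

\bibitem{A08}
T. Abe, A generalized logarithmic module and duality of Coxeter
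multiarrangements. Hokkaido University Preprint Series in Mathematics
919 (2008).

\bibitem{AEFY}
T. Abe, N. Enomoto, M. Feigin and M. Yoshinaga, Free reflection
multiarrangements and quasi-invariants. arXiv:2112.06738.

\bibitem{AT10}
T. Abe and H. Terao, A primitive derivation and logarithmic
differential forms of Coxeter arrangements. {\it Math. Z.} {\bf 264}
(2010), 813--828.

\bibitem{AT11}
T. Abe and H. Terao, Primitive filtrations of the modules of invariant
logarithmic forms of Coxeter arrangements. {\it J. Algebra} {\bf 330}
(2011), 251--262.

\bibitem{ATW}
T. Abe, H. Terao and A. Wakamiko, Equivariant multiplicities of Coxeter
arrangements and invariant bases. arXiv:1011.0329.

\bibitem{AY09}
T. Abe and M. Yoshinaga, Coxeter multiarrangements with quasi-constant
multiplicities. {\it J. Algebra} {\bf 322} (2009), 2839--2847.

\bibitem{BC}
Yu. Berest and O. Chalykh, Quasi-invariants of complex reflection
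groups. {\it Compos. Math.} {\bf 147} (2011), 965--1002.
arXiv:0912.4518.

\bibitem{C55}
C. Chevalley, Invariants of finite groups generated by reflections.
{\it Amer. J. Math.} {\bf 77} (1955), 778--782.

\bibitem{D89}
C. F. Dunkl, Differential-difference operators associated to reflection
groups. {\it Trans. Amer. Math. Soc.} {\bf 311} (1989), 167--183.

\bibitem{EG}
P. Etingof and V. Ginzburg, On $m$-quasiinvariants of Coxeter groups.
arXiv:math/0106175.

\bibitem{FWY}
M. Feigin, Z. Wang and M. Yoshinaga, Integral expressions for
derivations of multiarrangements. arXiv:2309.01287.

\bibitem{H90}
J. E. Humphreys, {\it Reflection Groups and Coxeter Groups.} Cambridge
University Press, 1990.

\bibitem{O98}
E. M. Opdam, Complex reflection groups and fake degrees.
arXiv:math/9808026.

\bibitem{S80}
K. Saito, Theory of logarithmic differential forms and logarithmic
vector fields. {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 27}
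(1980), 265--291.

\bibitem{ST98}
L. Solomon and H. Terao, The double Coxeter arrangement.
{\it Comment. Math. Helv.} {\bf 73} (1998), 237--258.

\bibitem{T02}
H. Terao, Multiderivations of Coxeter arrangements.
{\it Invent. Math.} {\bf 148} (2002), 659--674.

\bibitem{W10}
A. Wakamiko, Bases for the derivation modules of two-dimensional
multi-Coxeter arrangements and universal derivations. arXiv:1010.5266.

\bibitem{Y02}
M. Yoshinaga, The primitive derivation and freeness of multi-Coxeter
arrangements. {\it Proc. Japan Acad. Ser. A} {\bf 78} (2002), 116--119.

\bibitem{Z89}
G. M. Ziegler, Multiarrangements of hyperplanes and their freeness.
In: {\it Singularities (Iowa City, 1986)}, Contemp. Math. {\bf 90},
Amer. Math. Soc., 1989, 345--359.

\end{thebibliography}

\end{document}
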